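\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,mathtools,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Weak solutions of the filamentation equation]{On an elementary construction of weak solutions of the filamentation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Constantin, Dritschel and Germain that the filamentation equation has a global weak solution for all data of finite energy. By Pythagoras' theorem, shifting the spectrum of $u$ by one step lowers its energy by exactly $\|u\|_{L^4}^4$. Iterating this identity gives compactness, and differentiating it removes the singular integral from the equation. The existence of traveling waves follows in the same way.
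\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The equation}
Let $\mathbb{T} = \mathbb{R}/(2\pi\mathbb{Z})$, and let $\mathbb{P}_+$ be the projector on the frequencies $k \geq 1$. The unknown of the filamentation equation is a complex function $u(t,x)$ with positive spectrum, that is, $u = \mathbb{P}_+ u$. The equation reads
\begin{equation}
\label{eq} \tag{$\star$}
\partial_t u = \partial_x \mathcal{C}_\sigma[u],
\end{equation}
with
$$
\mathcal{C}_\sigma [u](x) = \mathbb{P}_+ \left[ \frac{1}{4\pi} \int_0^{2\pi} \frac{|u(x) - u(y)|^2 (u(x) - u(y))}{1-\cos (x-y)} \dd y - \sigma |u(x)|^2 u(x) \right].
$$
It governs small disturbances of a straight vorticity interface in the plane when $\sigma = 0$, and of a zonal interface on the sphere when $\sigma=1$.

\subsection{Known results}
The model is due to Dritschel \cite{Dritschel}; see also \cite{BH,DCG}. Constantin, Dritschel and Germain \cite{CDG} put it in the form \eqref{eq}. Settling a conjecture of Hunter \cite{Hunter}, they proved that all data in $W^{\frac14,4}$ give rise to a global weak solution in $L^\infty W^{\frac14,4}$ \cite[Theorem 4.2]{CDG}. They also obtained traveling waves by minimization, and Cacchi\`o \cite{Cacchio} has since constructed traveling waves by bifurcation.

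The only earlier construction of weak solutions that we know of is the one in \cite{CDG}. It truncates the nonlinearity, and uses the $L^p$ boundedness of Fourier truncations. It obtains compactness from Sobolev embeddings, the Rellich--Kondrachov theorem, the Aubin--Lions lemma and the reflexivity of $W^{\frac14,4}$. Finally, it passes to the limit in the singular integral by cutting out a neighborhood of the diagonal.

Our starting point, the identity of Lemma \ref{shift}, is known in other forms. In the proof of \cite[Lemma 5.1]{CDG}, it is deduced from a Fourier computation and serves to find the sign of the energy. It is also the trace formula $\|u\|_{L^4}^4 = \operatorname{Tr} H_u^4 - \operatorname{Tr} K_u^4$ of G\'erard and Grellier \cite[Section 3.6]{GG}, once the energy is expressed through the Schatten norm of a Hankel operator as in \cite{JUW}. For smooth functions, its consequence \eqref{local} amounts to the fact that $\mathcal{C}_\sigma$ has the symbol $\min(k,\ell,m,p)-\sigma$, see \cite{BH,CDG}. None of these results is used below. Our contribution is a direct proof of the identity in the energy space, and the observation that it can replace all the tools listed above.

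\subsection{Plan of the article and results obtained}
Section \ref{structure} proves the identity and draws two conclusions from it: the energy bounds the tail of the Fourier series, and each Fourier coefficient of $\mathcal{C}_\sigma[u]$ is a finite sum of cubic integrals with no singular kernel.

Section \ref{weak} deduces the existence of global weak solutions, for both values of $\sigma$ at once. As in \cite{CDG}, and following the classical method of Hopf \cite{Hopf}, we take a limit of finite-dimensional flows. However, we truncate neither the data nor the energy: we solve the first $N$ equations exactly and hold the other modes fixed. Apart from basic facts on integration and ordinary differential equations, the proof needs only the Arzel\`a--Ascoli theorem for scalar functions.

Section \ref{traveling}, which is not needed for the main theorem, recovers the variational traveling waves of \cite{CDG}.

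\subsection{Notations}
Averages are denoted by $\fint$. The norms $\|\cdot\|_q$, on $\mathbb{T}$ or $\mathbb{T}^2$, and the product $\langle f,g \rangle = \fint f \overline{g}$ refer to the normalized measure. We write $e_k(x) = e^{ikx}$ and $a_k = a_k(u) = \langle u,e_k \rangle$. On $\mathbb{T}^2$, we set
$$
\delta u = u(x) - u(y), \qquad z = e^{ix}, \qquad w = e^{iy},
$$
so that $|z-w|^2 = 2(1-\cos(x-y))$. The backward shift of a function with positive spectrum is
$$
Su = e_{-1} u - a_1 = \sum_{k \geq 1} a_{k+1} e_k .
$$

\section{Structure of the equation}
\label{structure}

\subsection{The energy}
Up to a factor $4$, the energy of \cite{CDG} is
$$
E_\sigma(u) = \frac12 \fint_{\mathbb{T}^2} \frac{|\delta u|^4}{|z-w|^2} - \sigma \|u\|_4^4 .
$$
Let $X$ be the space of functions in $W^{\frac14,4}(\mathbb{T})$ with positive spectrum, with the Gagliardo norm $\|u\|_X^4 = \|u\|_4^4 + E_0(u)$.

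\begin{lemma}
\label{shift}
If $u \in X$, then $Su \in X$ and $E_0(u) = \|u\|_4^4 + E_0(Su)$.
\end{lemma}

\begin{proof}
Let $v = e_{-1}u$, which has non-negative spectrum and satisfies $\delta v = \delta (Su)$. Let $f = e_1 v^2$, which has mean zero and satisfies $\|f\|_2^2 = \|u\|_4^4$. Expanding $(\delta u)^2 = (z v(x) - w v(y))^2$ gives
\begin{equation}
\label{three}
\frac{(\delta u)^2}{z-w} = f(x) - f(y) + h(x,y), \qquad \text{where} \quad h = zw\, \frac{(\delta v)^2}{z-w}.
\end{equation}
In particular $h \in L^2(\mathbb{T}^2)$, so that $Su \in X$.

For almost every $y$, the function $x \mapsto (z-w)h = zw(\delta v)^2$ has positive spectrum. The Fourier coefficients $h_k$ of $h(\cdot,y)$ therefore satisfy $h_{k-1} = w h_k$ for all $k \leq 0$. Since they are square summable and $|w|=1$, this forces $h_0=0$. Thus $h$ has mean zero in $x$, and by antisymmetry in $y$ as well. It follows that $f(x)$, $f(y)$ and $h$ are pairwise orthogonal in $L^2(\mathbb{T}^2)$. Taking squared norms in \eqref{three} gives $2E_0(u) = 2\|u\|_4^4 + 2E_0(Su)$.
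\end{proof}

By iteration, for all $u \in X$ and $n \geq 1$,
\begin{equation}
\label{sum}
E_\sigma(u) = E_0(S^\sigma u) = \sum_{j=\sigma}^{n-1} \|S^j u\|_4^4 + E_0(S^n u).
\end{equation}
All terms are non-negative, so $\sum_{j \geq \sigma} \|S^j u\|_4^4 \leq E_\sigma(u)$. Since $\|u\|_4 \leq \sigma |a_1| + \|S^\sigma u\|_4$, we get
\begin{equation}
\label{coercive}
\|u\|_X^4 = E_\sigma(u) + (1+\sigma)\|u\|_4^4 \lesssim E_\sigma(u) + \sigma |a_1|^4 .
\end{equation}

\subsection{The equation in Fourier space}
For $u,g \in X$, let
$$
B_\sigma(u,g) = \frac12 \fint_{\mathbb{T}^2} \frac{|\delta u|^2\, \delta u\, \overline{\delta g}}{|z-w|^2} - \sigma \langle |u|^2 u, g \rangle .
$$
By H\"older's inequality, $|B_\sigma(u,g)| \leq \|u\|_X^3 \|g\|_X$. If $u$ is smooth, exchanging $x$ and $y$ shows that $B_\sigma(u,g) = \langle \mathcal{C}_\sigma[u],g \rangle$. As in \cite{CDG}, this relation defines $\mathcal{C}_\sigma[u]$ for every $u \in X$. Its Fourier coefficients are $b_p(u) = B_\sigma(u,e_p)$, and \eqref{eq} becomes $\dot a_p = ip\, b_p(u)$, $p \geq 1$.

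When finitely many coefficients of $u$ vary and the others are fixed, $E_\sigma(u)$ is a real-valued polynomial in these coefficients and their conjugates. From the definitions,
\begin{equation}
\label{gradient}
\frac{\partial E_\sigma}{\partial \overline{a_p}}(u) = 2 b_p(u).
\end{equation}
Now differentiate \eqref{sum} with $n=p$. The last term does not depend on $a_p$, and we are left with
\begin{equation}
\label{local}
b_p(u) = \sum_{j=\sigma}^{p-1} \left\langle |S^j u|^2 S^j u , e_{p-j} \right\rangle .
\end{equation}
Since $S$ is bounded for the $L^3$ norm, \emph{$b_p$ is continuous for the $L^3$ norm}. The formula also shows that $|b_p(u)| \leq p\, E_\sigma(u)^{3/4}$, and that $b_1 = 0$ if $\sigma=1$.

\subsection{Compactness}

\begin{lemma}
\label{compact}
Let $(u_N)$ be a bounded sequence in $X$ such that $a_k(u_N)$ converges for each $k$. Then $u_N$ converges in $L^3$ to some $u \in X$, and $E_\sigma(u) \leq \liminf E_\sigma(u_N)$.
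\end{lemma}

\begin{proof}
If $g \in X$ and $1 \leq j \leq n$, then $\|S^n g\|_2 \leq \|S^j g\|_2 \leq \|S^j g\|_4$. Summing fourth powers over $j$ and using \eqref{sum}, we find
$$
\sum_{k>n} |a_k(g)|^2 = \|S^n g\|_2^2 \leq \sqrt{E_\sigma(g)/n}.
$$
Hence $(u_N)$ is Cauchy in $L^2$. It is then Cauchy in $L^3$, because $\|g\|_3^3 \leq \|g\|_2 \|g\|_4^2$. For the remaining claims, take a subsequence which realizes the lower limit and converges almost everywhere, and apply Fatou's lemma to $\|u_N\|_X^4$ and to $E_\sigma(u_N) = E_0(S^\sigma u_N)$.
\end{proof}

\section{Global weak solutions}
\label{weak}

Pairing \eqref{eq} with a test function and integrating by parts leads to the notion of solution of \cite[Definition 4.1]{CDG}.\footnote{We correct two misprints in the formula displayed in the arXiv version: the sign of the double integral, and a missing $\partial_x$ in the term containing $\sigma$.}

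\begin{definition}
A global weak solution of \eqref{eq} with data $u_0 \in X$ is a function $u \in L^\infty([0,\infty),X)$ such that
\begin{equation}
\label{weakform}
\langle u_0, \varphi(0) \rangle + \int_0^\infty \langle u, \partial_t \varphi \rangle \dd t = \int_0^\infty B_\sigma(u,\partial_x \varphi) \dd t
\end{equation}
for every $\varphi \in C_c^\infty([0,\infty) \times \mathbb{T})$ with positive spectrum.
\end{definition}

\begin{theorem}
\label{main}
Let $\sigma \in \{0,1\}$, and let $u_0 \in W^{\frac14,4}(\mathbb{T})$ have positive spectrum. Then \eqref{eq} has a global weak solution $u \in L^\infty([0,\infty),W^{\frac14,4})$ with data $u_0$. This solution is continuous with values in $L^3$, and $E_\sigma(u(t)) \leq E_\sigma(u_0)$ for all $t \geq 0$.
\end{theorem}

\begin{proof}
\underline{Step 1: solving the first $N$ equations.} Define $u^N(t) \in X$, with Fourier coefficients $a_p^N(t)$, by
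$$
u^N(0) = u_0, \qquad \dot a^N_p = ip\, b_p(u^N) \ \text{ if } p \leq N, \qquad \dot a^N_p = 0 \ \text{ if } p > N .
$$
This is an ordinary differential equation on $\mathbb{C}^N = \mathbb{R}^{2N}$ with a polynomial vector field. By \eqref{gradient},
$$
\frac{d}{dt} E_\sigma(u^N) = 4 \operatorname{Re} \sum_{p \leq N} \overline{b_p(u^N)}\, \dot a_p^N = 4 \operatorname{Re} \sum_{p \leq N} ip\, |b_p(u^N)|^2 = 0 .
$$
Formula \eqref{local} then gives
\begin{equation}
\label{lipschitz}
|\dot a^N_p| \leq p^2 E_\sigma(u_0)^{3/4},
\end{equation}
so $u^N$ is global. Moreover $\sigma a_1^N$ is constant, so by \eqref{coercive} the functions $u^N(t)$ are bounded in $X$, uniformly in $N$ and $t$.

\medskip

\noindent \underline{Step 2: letting $N \to \infty$.} By \eqref{lipschitz}, the Arzel\`a--Ascoli theorem and a diagonal extraction, there is a subsequence along which each $a_p^N$ converges, at every $t \geq 0$, to a Lipschitz function $a_p$. By Lemma \ref{compact}, $u^N(t)$ converges in $L^3$, for every $t$, to some $u(t) \in X$ with $E_\sigma(u(t)) \leq E_\sigma(u_0)$. By \eqref{coercive}, $u(t)$ is bounded in $X$. The same lemma, applied to $u(t_n)$ with $t_n \to t$, shows that $u$ is continuous in $L^3$.\footnote{Consequently, $u$ is measurable with values in $X$: this space is separable, and its closed balls are closed in $L^3$ by Fatou's lemma.}

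Since $b_p$ is continuous for the $L^3$ norm and $|b_p(u^N)| \leq p\,E_\sigma(u_0)^{3/4}$, dominated convergence in the integrated equation for $a_p^N$ gives
\begin{equation}
\label{modes}
a_p(t) = a_p(u_0) + ip \int_0^t b_p(u(s)) \dd s \qquad \text{for all } p \geq 1,\ t \geq 0 .
\end{equation}
After an integration by parts in time, this is \eqref{weakform} for $\varphi = \psi(t) e_p$ with $\psi \in C_c^\infty([0,\infty))$. A general test function is the sum of its Fourier series in $x$, which converges in $C^2([0,\infty) \times \mathbb{T})$ with a fixed compact support. Both sides of \eqref{weakform} pass to the limit, because $\|g\|_X \lesssim \|g\|_{C^1}$.
\end{proof}

\section{Traveling waves}
\label{traveling}

We normalize the mass and the momentum as $\mathcal{M}(u) = \sum k^{-1}|a_k|^2$ and $\mathcal{P}(u) = \sum |a_k|^2$. The pairs of values which they take on $X \setminus \{0\}$ are those with $0 < \mathcal{M} \leq \mathcal{P}$. The following result is obtained in \cite[Proposition 5.3 and Section 6.3]{CDG} from a separate lower semi-continuity theorem, which Lemma \ref{compact} makes unnecessary.

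\begin{proposition}
If $0 < \mathcal{M}^* \leq \mathcal{P}^*$, then $E_\sigma$ has a minimizer $\Phi$ on the set $\{ u \in X : \mathcal{M}(u) = \mathcal{M}^*,\ \mathcal{P}(u) = \mathcal{P}^* \}$. For some $c,\omega \in \mathbb{R}$, the function $\Phi(x-ct)e^{i\omega t}$ is a weak solution of \eqref{eq}.
\end{proposition}

\begin{proof}
By \eqref{sum}, $E_\sigma \geq 0$. A minimizing sequence has bounded Fourier coefficients, and is thus bounded in $X$ by \eqref{coercive}. After a diagonal extraction, Lemma \ref{compact} applies, and the limit $\Phi$ is a minimizer. We claim that, for some real $c$ and $\omega$,
\begin{equation}
\label{profile}
p\, b_p(\Phi) = (\omega - cp)\, a_p(\Phi) \qquad \text{for all } p \geq 1 .
\end{equation}
If $\Phi = Ae_k$, this follows from \eqref{local}, with $\omega=0$ and $c = (\sigma-k)|A|^2$. Otherwise $\Phi$ has two nonzero modes. For $N$ large, the differentials of $\mathcal{M}$ and $\mathcal{P}$ in the variables $a_1,\dots,a_N$ are then independent, and Lagrange's rule gives \eqref{profile} for $p \leq N$. The two nonzero modes determine $c$ and $\omega$, which are therefore independent of $N$.

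Replacing $\Phi$ by $\Phi(x-ct)e^{i\omega t}$ multiplies both $a_p$ and $b_p$ by $e^{i(\omega - cp)t}$. Hence \eqref{profile} implies \eqref{modes}, and therefore \eqref{weakform}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BH}
J.~Biello and J.~K. Hunter.
Nonlinear Hamiltonian waves with constant frequency and surface waves on vorticity discontinuities.
\emph{Comm. Pure Appl. Math.}, 63:303--336, 2010.

\bibitem{Cacchio}
Y.~Cacchi\`o.
Local bifurcations from single-mode traveling waves in the filamentation equation.
arXiv:2609.23145, 2026.

\bibitem{CDG}
A.~Constantin, D.~Dritschel, and P.~Germain.
On the onset of filamentation on two-dimensional vorticity interfaces.
arXiv:2410.07807, 2024.

\bibitem{Dritschel}
D.~G. Dritschel.
The repeated filamentation of two-dimensional vorticity interfaces.
\emph{J. Fluid Mech.}, 194:511--547, 1988.

\bibitem{DCG}
D.~G. Dritschel, A.~Constantin, and P.~Germain.
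The onset of filamentation on vorticity interfaces in two-dimensional Euler flows.
\emph{J. Fluid Mech.}, 2025.

\bibitem{GG}
P.~G\'erard and S.~Grellier.
Invariant tori for the cubic Szeg\H{o} equation.
\emph{Invent. Math.}, 187:707--754, 2012. arXiv:1011.5479.

\bibitem{Hopf}
E.~Hopf.
\"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen.
\emph{Math. Nachr.}, 4:213--231, 1951.

\bibitem{Hunter}
J.~K. Hunter.
The Burgers--Hilbert equation.
In \emph{Theory, Numerics and Applications of Hyperbolic Problems II}. Springer, 2018.

\bibitem{JUW}
S.~Janson, H.~Upmeier, and R.~Wallst\'en.
Schatten-norm identities for Hankel operators.
\emph{J. Funct. Anal.}, 119:210--216, 1994.

\end{thebibliography}

\end{document}
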